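\documentclass{article}

\usepackage{amsmath,amssymb,amsthm}
\newcommand{\eps}{\varepsilon}
\newcommand{\R}{\mathbb R}
\newcommand{\N}{\mathbb N}
\newcommand{\Z}{\mathbb Z}
\newcommand{\T}{\mathbb T}
\newcommand{\J}{{\cal J}}
\newcommand{\M}{{\cal M}}
\DeclareMathOperator{\dive}{div}
\DeclareMathOperator{\spec}{spec}
\DeclareMathOperator{\supp}{supp}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title{{\bf Gap solitons for some periodic supercritical problems
without sign conditions}}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We look for nontrivial solutions $u\in H^1(\R^N)\cap L^\infty(\R^N)$ of
\[
-\dive(A(x,u)\nabla u)+\tfrac12A_t(x,u)|\nabla u|^2+V(x)u-\omega u=g(x,u),
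\]
when the coefficients are periodic in $x$ and $\omega$ lies in a spectral gap
of the linear part. The known variational results need the nonquadratic part of the
energy to have one sign, up to a small perturbation.

We remove this restriction. If a superlinear term $g$ is focusing for large $|u|$ on some
ball where $A$ does not depend on $x$, then a solution exists for almost every
$\omega$ in every gap. The result covers mixtures of focusing and defocusing materials, competing
powers of any strength and the superfluid film equation, also with supercritical growth.
An example shows that exceptional frequencies can occur.

The proof plays different norms against each other. It uses a weak form of the
Cerami--Palais--Smale condition, an intersection lemma and a one--sided
penalization, which gives minimax estimates independent of the dimension of the negative space.
\end{abstract}

\section{Introduction}\label{secintro}

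This paper deals with the critical points of the functional
\[
u\ \mapsto\ \frac12\int_{\R^N}\big(A(x,u)|\nabla u|^2+(V(x)-\omega)u^2\big)dx-\int_{\R^N}G(x,u)dx,
\]
where $N\ge1$, $\omega\in\R$, and the given functions $A$, $V$, $G$ are $\Z^N$--periodic in $x$.
Setting $A_t=\partial A/\partial t$ and $G(x,t)=\int_0^tg(x,\tau)d\tau$, they are the solutions of
\begin{equation}\label{euler}
-\dive(A(x,u)\nabla u)+\tfrac12A_t(x,u)|\nabla u|^2+V(x)u-\omega u\ =\ g(x,u)\qquad\hbox{in $\R^N$.}
\end{equation}
The linear part at $u=0$ is $H-\omega$, where
\[
H\ =\ -\dive(A(x,0)\nabla\,\cdot\,)+V(x)
\]
is self--adjoint in $L^2(\R^N)$ and its spectrum is a union of bands. When the frequency $\omega$
lies between two bands, a nontrivial solution in $H^1(\R^N)$ is called a {\sl gap soliton}.
Such solutions describe localized light beams in photonic crystals (see \cite{Pa}).
In this case both the positive and the negative space of $H-\omega$ are infinite dimensional.

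For $A\equiv1$ gap solitons have been found by several methods (see, e.g.,
\cite{AL,KS,Pa,SW,TW}). All of them need $G$ to have constant sign. For $G\ge0$ this makes the
functional nonpositive on the whole negative space of $H-\omega$, which is the starting point of
the linking geometry. The following three basic models lose this property:
\begin{align}
-\Delta u+V(x)u-\omega u\ &=\ \chi(x)|u|^{q-2}u, &&\hbox{$\chi$ changing sign},\label{m1}\\
-\Delta u+V(x)u-\omega u\ &=\ |u|^{q-2}u-\lambda|u|^{r-2}u, &&\lambda>0,\quad 2<r<q,\label{m2}\\
-\Delta u-u\Delta(u^2)+V(x)u-\omega u\ &=\ |u|^{q-2}u.\label{m3}
\end{align}
Equation \eqref{m1} describes a mixture of focusing and defocusing materials, which is not covered by the
theory in \cite{Pa}. Equation \eqref{m2} has competing nonlinearities. Equation \eqref{m3}, where
$A=1+2t^2$, arises in the theory of superfluid films (see \cite{LWW}), and its quasilinear term acts
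as a defocusing nonlinearity. The problem we address is whether such equations have gap solitons when
no term is small.

Our starting point is the work of Candela, Palmieri and Salvatore \cite{CPS} on bounded domains. They
show that a coefficient which grows as $|t|^{2s}$ raises the critical exponent from $2^*$ to $2^*(s+1)$,
even when no change of variables is available. To this end they work with two norms on $H^1\cap L^\infty$,
replace spheres by the level sets of a map which also measures $|u|^su$, and ask for compactness only in the
weaker norm, the boundedness of the limit being proved afterwards. We carry this scheme over to \eqref{euler}.

The general statements are in Section \ref{secmain} (Theorems \ref{main} and \ref{sharp}). Here we give
the result for
\begin{equation}\label{model}
A(x,t)=A_1(x)+A_2(x)|t|^{2s},\qquad g(x,t)=\chi(x)|t|^{q-2}t-\lambda|t|^{r-2}t,
\end{equation}
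which includes \eqref{m1}--\eqref{m3}. As usual, $2^*=\frac{2N}{N-2}$ if $N\ge3$ and $2^*=+\infty$ if $N\le2$.

\begin{theorem}\label{mod0}
Let $A_1,A_2,V,\chi\in L^\infty(\R^N)$ be $\Z^N$--periodic, with $A_1$, $A_2$ bounded from below by a positive
constant. Suppose that, on some ball, $A_1$ and $A_2$ are constant and $\chi$ is continuous and positive.
Let either $s=0$ or $s>\frac12$, and
\[
2(s+1)<q<2^*(s+1),\qquad 2<r<q,\qquad\lambda\ge0 .
\]
Then, for almost every $\omega\in\R\setminus\spec(H)$, problem \eqref{euler} with \eqref{model} has a nontrivial
weak solution in $H^1(\R^N)\cap L^\infty(\R^N)$.
\end{theorem}

To our knowledge, the previous results which allow both signs in a finite gap are perturbative.
The linking theorems of Chen and Wang \cite{CW} and of Bernini and Bieganowski \cite{BB} need the
defocusing part to be small; for \eqref{m2} this means $\lambda$ small. Asymptotic constructions as in \cite{DU}
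only reach frequencies close to an edge of the gap. For \eqref{m3}, Liu and Zhou \cite{LZ} allow an indefinite
linear part, but their potential gives a compact embedding and a finite dimensional negative space.
Theorem \ref{mod0} has no smallness assumption and holds throughout each gap.

We do not obtain every frequency. Under our general hypotheses this is impossible: Theorem \ref{sharp} gives
an equation with $N=1$ and a frequency inside a finite gap at which there is no nontrivial solution. We do
not know whether the particular equations \eqref{m1}--\eqref{m3} can have exceptional frequencies.

Let us describe the proof. As in \cite{Pa}, we approximate $\R^N$ by large tori. There the functional has a local
linking at the origin (see \cite{BN,LW}), but the usual estimates of the minimax levels depend on the
size of the torus. The new step is to make the nonlinearity defocusing for large {\sl negative} values of $u$ in a
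ball. The equation then becomes locally of Ambrosetti--Prodi type, and a test function argument in the spirit of \cite{KW}
shows that a bump can be added to {\sl any} function at a fixed cost $\beta$. This yields a minimax level,
positive or negative, of size at most $\beta$. The monotonicity trick of Struwe \cite{St} and Jeanjean \cite{Je}
converts this into a bound on the $L^2$ norm for almost every $\omega$. Lastly, $\beta$ is comparable with the
energy of a single bump at the height where the penalization starts, and by the Pohozaev identity
a solution with so little energy cannot reach that height. Removing a truncation by a blow--up argument is a
known device; for indefinite problems on bounded domains see \cite{RTT}.
\smallskip

Section \ref{secabstract} contains the intersection lemma and an abstract minimax theorem.
In Section \ref{secvar} we list the hypotheses, introduce the penalized functionals and prove their
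weak compactness property. The main results are in Section \ref{secmain}.

\section{Abstract setting}\label{secabstract}

In this section:
\begin{itemize}
\item $(X,\|\cdot\|_X)$ is a Banach space;
\item each $u\in X$ is given a norm $\|\cdot\|_u$ on $X$, so that $u\mapsto\|\varphi\|_u$ is continuous for every
$\varphi\in X$ and
\begin{equation}\label{norms}
\|\varphi\|_X\ \le\ (1+\|u\|_X)\,\|\varphi\|_u\qquad\hbox{for all $u,\varphi\in X$;}
\end{equation}
\item if $J\in C^1(X,\R)$, we put $|dJ(u)|_u=\sup\{\langle dJ(u),\varphi\rangle:\ \|\varphi\|_u\le1\}$.
\end{itemize}

\begin{definition}
A sequence $(u_n)_n\subset X$ is a {\sl $(CPS)_c$--sequence} of $J$ if $J(u_n)\to c$ and $|dJ(u_n)|_{u_n}\to0$.
\end{definition}

Let $I$ be a compact interval and, for $\omega\in I$, let $J_\omega,\M_\omega\in C^1(X,\R)$ with $\M_\omega\ge0$.
We assume that constants $\alpha,\beta,\varrho>0$ exist such that the following conditions hold for all $\omega\in I$:
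\begin{itemize}
\item[$(J_1)$] $J_{\omega'}-J_\omega\ge(\omega-\omega')\M_\omega$ if $\omega'\in I$, $\omega'<\omega$, and
$|d\M_\omega(u)|_u\le C_\omega(1+\M_\omega(u))$ for all $u\in X$ and some $C_\omega>0$;
\item[$(J_2)$] $X=Y\oplus Z$ with $\dim Y<+\infty$ and $Z$ closed, $D$ is the closed unit ball of a norm $|\cdot|_Y$ on $Y$,
$\ell:X\to[0,+\infty[$ is continuous with $\ell(0)=0$, and
\[
\begin{array}{ll}
J_\omega\le0\ \hbox{ on $D$,}&\quad J_\omega\le-\alpha\ \hbox{ on $\partial D$,}\\
J_\omega\ge0\ \hbox{ on $Z\cap\{\ell\le\varrho\}$,}&\quad J_\omega\ge\alpha\ \hbox{ on $Z\cap\{\ell=\varrho\}$;}
\end{array}
\]
\item[$(J_3)$] a continuous map $\Theta:[0,+\infty[\,\times X\to X$ satisfies $\Theta(0,u)=u$,
\[
J_\omega(\Theta(t,u))\ \le\ J_\omega(u)+\beta\qquad\hbox{for all $t\ge0$, $u\in X$,}
\]
and $J_\omega(\Theta(t,u))\to-\infty$ as $t\to+\infty$, uniformly for $u$ in compact sets.
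\end{itemize}
Here $Y$, $Z$, $D$, $\ell$ and $\Theta$ do not depend on $\omega$.

\begin{theorem}\label{abstract}
If $(J_1)$--$(J_3)$ hold, there is a measurable function $\kappa\ge0$ on $I$ such that
$\int_I\kappa\,d\omega\le2\beta$ and, for almost every $\omega\in I$, $J_\omega$ has a $(CPS)_c$--sequence $(u_n)_n$ with
\[
\alpha\le|c|\le\beta\qquad\hbox{and}\qquad\M_\omega(u_n)\le2\kappa(\omega)+3 .
\]
\end{theorem}

The point of this statement is that no estimate depends on $\dim Y$. In order to prove it, we set
$Q=D\times[0,1]$, $\Sigma=(\partial D\times[0,1])\cup(D\times\{1\})$ and
\begin{align*}
\Gamma^-_\omega&=\{\gamma\in C(\partial D\times[0,1],X):\ \gamma(y,0)=y,\ \ J_\omega\circ\gamma<0\},\\
\Gamma^+_\omega&=\{\gamma\in C(Q,X):\ \gamma(y,0)=y,\ \ J_\omega\circ\gamma<0\ \hbox{on $\Sigma$}\},\\
c^-(\omega)&=\inf_{\gamma\in\Gamma^-_\omega}\ \max_{y\in\partial D}J_\omega(\gamma(y,1)),\qquad
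c^+(\omega)=\inf_{\gamma\in\Gamma^+_\omega}\ \max_{Q}J_\omega\circ\gamma .
\end{align*}
If $Y=\{0\}$, then $\partial D=\emptyset$ and $c^-=-\infty$. In any case $c^-\le-\alpha$ by $(J_2)$.
By $(J_1)$ the classes $\Gamma^\pm_\omega$ grow with $\omega$ and $c^\pm$ are nonincreasing.

\begin{lemma}[Intersection Lemma]\label{int}
If $\gamma\in\Gamma^+_\omega$, then $\gamma(Q)\cap Z\cap\{\ell=\varrho\}\ne\emptyset$. Hence $c^+(\omega)\ge\alpha$.
\end{lemma}

\begin{proof}
Let $P$ be the projection onto $Y$ along $Z$. By $(J_2)$, we have $\ell\circ\gamma>\varrho$ at every zero of $P\gamma$ in $\Sigma$.
If $Y=\{0\}$, the claim follows from the intermediate value theorem. Otherwise, consider
\[
U=\{z\in Q\setminus\Sigma:\ \ell(\gamma(z))<\varrho\},
\]
which is bounded and relatively open in $Y\times[0,1]$. If the claim is false, $P\gamma$ has no zeros on the relative
boundary of $U$, so the Brouwer degree $\deg(P\gamma(\cdot,t),U_t,0)$ on the slices $U_t$ is independent of $t$.
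But it is $1$ for $t=0$, as $P\gamma(\cdot,0)$ is the identity and $0\in U_0$, and it is $0$ for $t=1$, as $U_1=\emptyset$.
\end{proof}

\begin{lemma}\label{alternative}
If $c^-(\omega)<-\beta$, then $\Gamma^+_\omega\ne\emptyset$ and $c^+(\omega)\le\beta$.
\end{lemma}

\begin{proof}
Take $\gamma\in\Gamma^-_\omega$ with $J_\omega(\gamma(y,1))<-\beta$ on $\partial D$ and define $\hat\gamma:D\to X$ by
\[
\hat\gamma(y)=2y\quad\hbox{if $|y|_Y\le\tfrac12$,}\qquad
\hat\gamma(y)=\gamma\Big(\frac y{|y|_Y},\,2|y|_Y-1\Big)\quad\hbox{if $|y|_Y\ge\tfrac12$.}
\]
Then $J_\omega\circ\hat\gamma\le0$ on $D$ and $J_\omega\circ\hat\gamma<-\beta$ on $\partial D$.
Choose $T$ so that $J_\omega(\Theta(T,\hat\gamma(y)))<0$ on $D$ and put
\[
\gamma^+(y,t)=\hat\gamma\big((\tfrac12+t)y\big)\quad\hbox{if $t\le\tfrac12$,}\qquad
\gamma^+(y,t)=\Theta\big((2t-1)T,\hat\gamma(y)\big)\quad\hbox{if $t\ge\tfrac12$.}
\]
By $(J_3)$, $\gamma^+\in\Gamma^+_\omega$ and $J_\omega\circ\gamma^+\le\beta$ on $Q$.
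\end{proof}

\begin{proof}[Proof of Theorem \ref{abstract}]
The sets $I^-=\{\omega\in I:c^-(\omega)\ge-\beta\}$ and $I^+=I\setminus I^-$ are intervals, possibly empty.
Put $c=c^\pm$ on $I^\pm$. By the previous lemmas, $c$ is nonincreasing on each of them, with values in
$[-\beta,-\alpha]$ on $I^-$ and in $[\alpha,\beta]$ on $I^+$. So $\kappa=|c'|$ is defined a.e.\ and $\int_I\kappa\le2\beta$.

Fix an interior point $\omega$ of $I^-$ or $I^+$ where $c$ is differentiable, and write $c=c(\omega)$, $k=\kappa(\omega)+1$.
If the required sequence does not exist, there is $\eps\in\,]0,\alpha/2[$ such that $|dJ_\omega(u)|_u>\eps$ on the closed set
\[
{\cal C}=\{u\in X:\ |J_\omega(u)-c|\le\eps,\ \ \M_\omega(u)\le2k+1\}.
\]
For $u\in{\cal C}$ choose $\varphi_u$ with $\|\varphi_u\|_u<1$ and $\langle dJ_\omega(u),\varphi_u\rangle<-\eps$.
With $\varphi_u$ fixed, these inequalities persist in a neighborhood of $u$. Hence, a partition of unity gives a locally
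Lipschitz vector field $\xi$ on $X$ such that
\[
\|\xi(u)\|_u\le1,\qquad\langle dJ_\omega(u),\xi(u)\rangle\le0\ \hbox{ on $X$,}\qquad
\langle dJ_\omega(u),\xi(u)\rangle\le-\eps\ \hbox{ on ${\cal C}$,}
\]
and $\xi(u)=0$ if $|J_\omega(u)-c|\ge2\eps$. By \eqref{norms} its flow $\eta(t,u)$ is global. By $(J_1)$ and Gronwall's lemma,
there is $t_0>0$ such that $\M_\omega(u)\le2k$ implies $\M_\omega(\eta(t,u))\le2k+1$ for $0\le t\le t_0$.

Now, take $d>0$ so small that $\omega'=\omega-d$ lies in the same interval $I^\pm$ as $\omega$ and
\[
c(\omega')<c+kd,\qquad kd<\eps,\qquad 2kd<\eps t_0 .
\]
Choose $\gamma\in\Gamma^\pm_{\omega'}\subset\Gamma^\pm_\omega$ with $J_{\omega'}\le c+kd$ on $K$, where
$K=\gamma(Q)$ in the case $+$ and $K=\gamma(\partial D\times\{1\})$ in the case $-$.
Suppose that $J_\omega(\eta(t_0,u))\ge c-kd$ for some $u\in K$. Then $J_\omega(u)\ge c-kd$, so $(J_1)$ gives $\M_\omega(u)\le2k$.
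Thus $\eta(t,u)\in{\cal C}$ for $0\le t\le t_0$ and
\[
J_\omega(\eta(t_0,u))\ \le\ c+kd-\eps t_0\ <\ c-kd,
\]
which is absurd. Therefore $J_\omega<c-kd$ on $\eta(t_0,K)$.

In the case $+$, the flow fixes $\{J_\omega\le0\}$, so $\eta(t_0,\gamma(\cdot))\in\Gamma^+_\omega$.
In the case $-$, the homotopy $\gamma$ followed by the flow up to time $t_0$ gives an element of $\Gamma^-_\omega$.
Either way, the definition of $c$ is contradicted.
\end{proof}

\section{Variational setting and first properties}\label{secvar}

We denote by $|\cdot|_\nu$ the norm of $L^\nu$, and we fix exponents
\begin{equation}\label{exp}
s\ge0,\qquad 2(s+1)<q<2^*(s+1),\qquad p=\frac q{s+1}\in\ ]2,2^*[ .
\end{equation}
The functions $V$, $A$, $g$ are $\Z^N$--periodic in $x$, and satisfy the following conditions for a.e.\ $x$ and all $t$:
\begin{itemize}
\item[$(H_0)$] $V\in L^\infty(\R^N)$; $A(x,t)$ is measurable in $x$ and $C^1$ in $t$; $A_t$ is bounded on $\R^N\times[-k,k]$ for every $k>0$;
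\item[$(H_1)$] $\alpha_1(1+|t|^{2s})\le A(x,t)\le\alpha_2(1+|t|^{2s})$ for some $\alpha_1,\alpha_2>0$;
\item[$(H_2)$] $0\le tA_t(x,t)\le2s\,A(x,t)$;
\item[$(G_0)$] $g$ is a Carath\'eodory function, $|g(x,t)|\le a_1(1+|t|^{q-1})$ for some $a_1>0$, and $g(x,t)/t\to0$ as $t\to0$, uniformly in $x$;
\item[$(G_1)$] $\mu G(x,t)\le g(x,t)t+a_2t^2$ for some $\mu>2(s+1)$ and $a_2\ge0$;
\item[$(G_2)$] on some ball $B$ we have $A(x,t)=A_B(t)$, and the limits
\[
\lim_{|t|\to+\infty}\frac{A_B(t)}{|t|^{2s}},\qquad
\chi_B(x)=\lim_{|t|\to+\infty}\frac{g(x,t)}{|t|^{q-2}t}
\]
exist, the second one uniformly in $x\in B$, with $\chi_B$ continuous and positive on $\bar B$.
\end{itemize}
A {\sl weak solution} of \eqref{euler} is a function $u\in H^1(\R^N)\cap L^\infty(\R^N)$ which satisfies the equation
when tested with any element of the same space.

\begin{remark}
No sign is imposed on $G$, not even in $B$ for $t$ in a bounded set. Likewise, $(G_1)$ is the Ambrosetti--Rabinowitz
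inequality without its usual requirement $G>0$. Outside $B+\Z^N$ the coefficient $A$ is only measurable in $x$, so in general
\eqref{euler} cannot be made semilinear.
\end{remark}

From now on, we fix an interval $I=[\omega_0,\omega_1]\subset\R\setminus\spec(H)$ with $0<\omega_1-\omega_0\le\log2$.
Shrinking $B$, we assume that its integer translates are disjoint. Unless otherwise stated, $C$, $C_i$, $c_i$ are positive
constants which depend neither on $\omega\in I$ nor on the integers $m$ and $L$ introduced below.

Inside $B$ a change of variables is possible. Put
\[
\Phi(t)=\int_0^t\sqrt{A_B(\tau)}\,d\tau,\qquad h=\Phi^{-1},\qquad
\hat g_\omega(x,\tau)=\big[g(x,h(\tau))-(V(x)-\omega)h(\tau)\big]h'(\tau).
\]
Both $\Phi$ and $h$ are $C^2$. By $(H_2)$ we have $(t\Phi'(t))'\le(s+1)\Phi'(t)$, so
\begin{equation}\label{Phi}
|t|\Phi'(t)\ \le\ (s+1)|\Phi(t)| .
\end{equation}
By $(G_2)$, as $|t|\to+\infty$ the functions $\Phi(t)$ and $\Phi'(t)$ are asymptotic to positive multiples of $|t|^st$ and $|t|^s$.
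Since $p>2$, it follows that, for a positive multiple $\hat\chi$ of $\chi_B$,
\begin{equation}\label{ghat}
|\hat g_\omega(x,\tau)|\le C(1+|\tau|^{p-1}),\qquad
\lim_{|\tau|\to+\infty}\frac{\hat g_\omega(x,\tau)}{|\tau|^{p-2}\tau}=\hat\chi(x),
\end{equation}
uniformly in $x\in B$ and $\omega\in I$.

Next, we define the penalization. Take $\theta\in C^\infty_c(B)$ such that $0\le\theta\le1$ and $\theta=1$ near the
center $x_0$ of $B$, and extend it periodically. For $\Lambda>0$ and $m\in\N$, with $\tau^-=\max\{-\tau,0\}$, set
\[
\Psi(\tau)=\Lambda\,(\tau^--1)_+^p,\qquad
\Psi_{m,\omega}(\tau)=m^p\,\Psi\Big(e^{\omega_0-\omega}\frac\tau m\Big).
\]
Then $\Psi_{m,\omega}$ is $C^2$, it vanishes on $[-m,+\infty[$, and
\begin{equation}\label{Psi}
-\frac{\partial}{\partial\omega}\Psi_{m,\omega}(\tau)\ =\ \tau\Psi'_{m,\omega}(\tau)\ \ge\ p\,\Psi_{m,\omega}(\tau)\ \ge\ 0,
\end{equation}
where $\tau\Psi_{m,\omega}'(\tau)$ is nonincreasing in $\omega$. Moreover,
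\[
p\Lambda2^{-p}(\tau^--2m)_+^{p-1}\ \le\ -\Psi'_{m,\omega}(\tau)\ \le\ p\Lambda|\tau|^{p-1}.
\]
In view of \eqref{ghat}, we can fix $\Lambda$, independent of $m$ and $\omega$, so large that
\begin{equation}\label{AP}
\hat g_\omega(x,\tau)-\Psi'_{m,\omega}(\tau)\ \ge\ c_0|\tau|^{p-1}-Cm^{p-1}\qquad\hbox{for a.e.\ $x\in B$ and all $\tau\in\R$.}
\end{equation}
The penalized nonlinearity is
\[
F(x,t)=G(x,t)-\theta(x)\Psi_{m,\omega}(\Phi(t)),\qquad f(x,t)=\frac{\partial F}{\partial t}(x,t).
\]
For every $\eps>0$ there is $C_\eps$, independent of $m$ and $\omega$, such that
\begin{equation}\label{growth}
|f(x,t)t|+|F(x,t)|\ \le\ \eps t^2+C_\eps|t|^q .
\end{equation}
We call {\sl penalized problem} the equation \eqref{euler} with $f$ in place of $g$.

For $L\in\N$ let $\T_L=\R^N/(L\Z)^N$ and $X_L=H^1(\T_L)\cap L^\infty(\T_L)$, with the norms
\begin{gather*}
\|u\|_W^2=\int_{\T_L}\big(A(x,0)|\nabla u|^2+(V+|V|_\infty+1)u^2\big)dx,\qquad\|u\|_X=\|u\|_W+|u|_\infty,\\
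\|\varphi\|_u=\frac{\|\varphi\|_W}{1+\|u\|_W}+\Big|\frac{\varphi}{1+|u|}\Big|_\infty .
\end{gather*}
They satisfy the requirements at the beginning of Section \ref{secabstract}, and $\|u\|_u\le2$. On $X_L$ we consider
\begin{align*}
\J_\omega(u)&=\frac12\int_{\T_L}\big(A(x,u)|\nabla u|^2+(V-\omega)u^2\big)dx-\int_{\T_L}F(x,u)dx,\\
\M_\omega(u)&=\int_{\T_L}\Big(\frac12u^2+\theta\,\Phi(u)\Psi'_{m,\omega}(\Phi(u))\Big)dx,\\
\ell(u)^2&=\int_{\T_L}\big(A(x,u)|\nabla u|^2+(V+|V|_\infty+1)u^2\big)dx .
\end{align*}
We use the same symbol $\M_\omega$ for the corresponding integral over $\R^N$.
The map $\ell$ plays the role of $\ell_{W,s}$ in \cite{CPS}; it is continuous on $X_L$, and $\ell(u)\ge\|u\|_W$ by $(H_2)$.
By dominated convergence, as in \cite[Section 3]{CPS}, $\J_\omega$ and $\M_\omega$ are $C^1$ on $X_L$, and
\[
\langle d\J_\omega(u),\varphi\rangle=\int_{\T_L}\Big(A(x,u)\nabla u\cdot\nabla\varphi
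+\tfrac12A_t(x,u)|\nabla u|^2\varphi+(V-\omega)u\varphi-f(x,u)\varphi\Big)dx .
\]

\begin{remark}\label{J1}
Condition $(J_1)$ holds. Indeed, by \eqref{Psi}, $-\partial_\omega\J_\omega=\M_\omega$ and $\M_\omega$ is nonincreasing in $\omega$.
Furthermore, the integrand $j(x,t)$ of $\M_\omega$ satisfies $(1+|t|)|\partial_tj|\le C_m(1+j)$, while $\|\varphi\|_u\le1$ implies
$|\varphi|\le1+|u|$ a.e. So the second part of $(J_1)$ holds, with a constant depending on $m$ and $L$.
\end{remark}

\begin{lemma}\label{sobolev}
Let $u\in X_L$ and $w=|u|^su$. Then
\begin{gather}
\|w\|_{H^1}\ \le\ C\big(\ell(u)+\ell(u)^{s+1}\big),\label{sob1}\\
\int_{\T_L}|u|^qdx\ \le\ C\,\|w\|_{H^1}^2\ \max_\Omega|w|_{L^p(\Omega)}^{p-2}\ \le\ C\|w\|_{H^1}^p,\label{sob2}
\end{gather}
where $\Omega$ runs over the unit cubes of the lattice $\Z^N$.
\end{lemma}

\begin{proof}
By $(H_1)$, $|\nabla w|^2\le CA(x,u)|\nabla u|^2$. On at least half of each cube $\Omega$ we have $|u|\le2|u|_{L^2(\Omega)}$, so the
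Poincar\'e inequality gives $|w|_{L^2(\Omega)}\le C|\nabla w|_{L^2(\Omega)}+C|u|_{L^2(\Omega)}^{s+1}$.
Squaring and summing we get \eqref{sob1}. Since $|u|^q=|w|^p$, \eqref{sob2} follows by summing the Sobolev inequalities
$|w|^2_{L^p(\Omega)}\le C\|w\|^2_{H^1(\Omega)}$.
\end{proof}

The next result replaces the weak Cerami--Palais--Smale condition of \cite{CPS}. The sequence need not be bounded in $L^\infty$,
but its local weak limit is. Steps 3--5 of the proof are a localized version of the argument in \cite[Section 3]{CPS}.

\begin{proposition}\label{wcps}
Fix $m\in\N$, $\omega\in I$ and $K\ge1$. Let $L_n\to+\infty$ and $u_n\in X_{L_n}$ be such that
\[
|d\J_\omega(u_n)|_{u_n}\to0,\qquad 0<\inf_n|\J_\omega(u_n)|,\qquad|\J_\omega(u_n)|+\M_\omega(u_n)\le K .
\]
Then the penalized problem has a weak solution $u\ne0$ such that
\begin{equation}\label{bound}
\int_{\R^N}A(x,u)|\nabla u|^2dx+\M_\omega(u)\ \le\ C_1K,
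\end{equation}
with $C_1$ independent of $m$, $\omega$ and $K$.
\end{proposition}

\begin{proof}
We regard $u_n$ as a periodic function on $\R^N$ and put $w_n=|u_n|^su_n$. For $k>0$, let $T_kt=\max\{-k,\min\{t,k\}\}$ and $R_kt=t-T_kt$.
All the test functions used below are bounded in the norms $\|\cdot\|_{u_n}$.
\smallskip

\noindent{\sl Step 1. Basic estimates.} From $(H_2)$, $(G_1)$, \eqref{Phi} and \eqref{Psi} we get
\[
\mu\J_\omega(u_n)-\langle d\J_\omega(u_n),u_n\rangle\ \ge\
\Big(\frac\mu2-s-1\Big)\int_{\T_{L_n}}A(x,u_n)|\nabla u_n|^2dx-C\M_\omega(u_n).
\]
Hence $\ell(u_n)^2\le CK$ for large $n$, and $\|w_n\|_{H^1(\T_{L_n})}$ is bounded by \eqref{sob1}.

Now, let $\eta\equiv1$ or $\eta\in C_c^\infty(\R^N)$, and test with $\eta^2R_ku_n$. Since $A_t(x,t)R_kt\ge0$, Young's inequality,
$(H_1)$, \eqref{growth} and $q>2(s+1)$ give
\begin{equation}\label{tail}
\int_{\{|u_n|>k\}}\eta^2A(x,u_n)|\nabla u_n|^2dx\ \le\ C_k\int(\eta^2+|\nabla\eta|^2)|u_n|^{q-1}|R_ku_n|dx+o(1).
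\end{equation}
The integrals are over $\T_{L_n}$, and $C_k$ can be taken independent of $k$ for $k\ge1$.
\smallskip

\noindent{\sl Step 2. The sequence does not vanish.} Suppose that $\max_\Omega|w_n|_{L^p(\Omega)}\to0$ along a subsequence.
By \eqref{sob2}, $|u_n|_q\to0$, so $\int(|f(x,u_n)u_n|+|F(x,u_n)|)dx\to0$ by \eqref{growth}.
By \eqref{tail} with $\eta\equiv1$ and $(H_2)$, the integral of $u_nA_t(x,u_n)|\nabla u_n|^2$ over $\{|u_n|>k\}$ tends to $0$ for every $k>0$.
For $k\le1$, its integral over $\{|u_n|\le k\}$ is at most $CKk$ by $(H_0)$. Therefore
\[
\J_\omega(u_n)=\frac12\langle d\J_\omega(u_n),u_n\rangle-\frac14\int u_nA_t(x,u_n)|\nabla u_n|^2dx+o(1)\ \to\ 0,
\]
against the hypotheses. Thus, after integer translations and up to a subsequence,
\[
u_n\rightharpoonup u,\quad w_n\rightharpoonup w=|u|^su\quad\hbox{in $H^1_{loc}(\R^N)$,}\qquad
u_n\to u\quad\hbox{in $L^q_{loc}(\R^N)$ and a.e.,}
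\]
where $u,w\in H^1(\R^N)$ and $u\ne0$.
\smallskip

\noindent{\sl Step 3. The limit is bounded.} In \eqref{tail} take $\eta$ with compact support, use $|\nabla w_n|^2\le CA(x,u_n)|\nabla u_n|^2$,
and let $n\to+\infty$. Then let $\eta\nearrow1$ with $|\nabla\eta|\le1$. By weak lower semicontinuity,
\[
\int_{\{|w|>k\}}|\nabla w|^2dx\ \le\ C\int_{\{|w|>k\}}|w|^pdx\qquad\hbox{for all $k\ge1$.}
\]
Given $k_0\ge1$, put $k_j=k_0(2-2^{-j})$ and $y_j=\int_{\R^N}(|w|-k_j)_+^pdx$. On $\{|w|>k_{j+1}\}$ we have $1\le|w|\le2^{j+2}(|w|-k_j)$, so
\[
y_{j+1}\ \le\ C\,\|(|w|-k_{j+1})_+\|_{H^1}^p\ \le\ C\,(2^{jp}y_j)^{p/2}.
\]
As $p>2$, and $y_0$ is arbitrarily small for $k_0$ large, we can choose $k_0$ so that $y_j\to0$. Hence $|w|\le2k_0$ and $u\in L^\infty(\R^N)$.
\smallskip

\noindent{\sl Step 4. The truncations converge strongly.} Fix $k>|u|_\infty$ and $\eta\in C_c^\infty(\R^N)$. By \eqref{tail},
\begin{equation}\label{tail2}
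\int_{\{|u_n|>k\}}\eta^2|\nabla u_n|^2dx\ \to\ 0 .
\end{equation}
The functions $z_n=T_ku_n-u$ are uniformly bounded and tend to $0$ a.e.\ and weakly in $H^1_{loc}$.
Let $\xi\in C^1_c(\,]{-2k},2k[\,)$ equal $1$ on $[-k,k]$, and let $a_k$ be a bound for $|A_t|$ on $\R^N\times[-k,k]$.
As in \cite{BMP}, take $\psi(t)=te^{\nu t^2}$ with $\nu$ so large that $\alpha_1\psi'-a_k|\psi|\ge\alpha_1/2$, and test with
$\eta^2\xi(u_n)\psi(z_n)$. The terms of order zero and the term containing $\nabla\eta$ tend to $0$ by dominated convergence.
The other terms, restricted to $\{k<|u_n|<2k\}$, tend to $0$ by \eqref{tail2}. We are left with
\[
\int_{\{|u_n|\le k\}}\eta^2\Big(A(x,u_n)\psi'(z_n)\nabla u_n\cdot\nabla z_n+\tfrac12A_t(x,u_n)|\nabla u_n|^2\psi(z_n)\Big)dx\ \to\ 0 .
\]
On this set $\nabla u_n=\nabla z_n+\nabla u$. Moreover,
\[
\int_{\{|u_n|\le k\}}\eta^2A(x,u_n)\psi'(z_n)\nabla u\cdot\nabla z_n\,dx\to0,\qquad\int\eta^2|\nabla u|^2|\psi(z_n)|dx\to0 .
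\]
By the choice of $\psi$, we get $\int_{\{|u_n|\le k\}}\eta^2|\nabla z_n|^2dx\to0$. On $\{|u_n|>k\}$, whose measure tends to $0$ locally,
we have $\nabla z_n=-\nabla u$. Hence $T_ku_n\to u$ in $H^1_{loc}(\R^N)$.
\smallskip

\noindent{\sl Step 5. The limit is a solution.} Let $\varphi\in H^1(\R^N)\cap L^\infty(\R^N)$ have compact support, and test with $\xi(u_n)\varphi$.
By \eqref{tail2} and Step 4 we can pass to the limit, and we obtain the penalized equation tested with $\varphi$.
Since $u\in H^1\cap L^\infty$ and $|f(x,u)|$ is bounded by a multiple of $|u|$, a cut--off argument removes the restriction on the support.
Finally, \eqref{bound} follows from Steps 1 and 4 and Fatou's lemma.
\end{proof}

\section{Existence and nonexistence results}\label{secmain}

Our main results are the following.

\begin{theorem}\label{main}
Assume that \eqref{exp}, $(H_0)$--$(H_2)$ and $(G_0)$--$(G_2)$ hold. Then, for almost every $\omega\in\R\setminus\spec(H)$,
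problem \eqref{euler} has a nontrivial weak solution $u\in H^1(\R^N)\cap L^\infty(\R^N)$.
\end{theorem}

\begin{theorem}\label{sharp}
For $N=1$, $s=0$ and $A\equiv1$ there exist $V$ and $g$, which satisfy the hypotheses of Theorem \ref{main}, such that
$0\notin\spec(H)$, $\inf\spec(H)<0$, and for $\omega=0$ the only solution of \eqref{euler} in $H^1(\R)$ is $u=0$.
\end{theorem}

We first check the geometric conditions of Theorem \ref{abstract}. Let $H_L$ be the operator $H$ on $\T_L$. Let $Y\subset H^1(\T_L)$ be the span of its
eigenfunctions with eigenvalue below $\omega_0$, and let $Z$ be the set of the $u\in X_L$ which are $L^2$--orthogonal to $Y$.

\begin{proposition}\label{geo1}
There exist $\varrho,\alpha>0$, independent of $m$ and $L$, such that $\J_\omega$ satisfies $(J_2)$ on $X_L$ with $D=\{u\in Y:\|u\|_W\le\varrho\}$.
\end{proposition}

\begin{proof}
Cutting off a periodic eigenfunction on larger and larger balls shows that $\spec(H_L)\subset\spec(H)$. Hence, expanding in eigenfunctions,
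we find $\delta\in\,]0,1]$, independent of $L$ and $\omega\in I$, such that the quadratic form ${\cal Q}_\omega$ of $H_L-\omega$ satisfies
\[
{\cal Q}_\omega(u)\le-\delta\|u\|_W^2\quad\hbox{on $Y$,}\qquad{\cal Q}_\omega(u)\ge\delta\|u\|_W^2\quad\hbox{on $Z$.}
\]
Summing over unit cubes, we see that the Nash inequality $|u|_2^{2+4/N}\le C\|u\|_W^2|u|_1^{4/N}$ holds on $\T_L$ with $C$ independent of $L$.
Since $H_L+|V|_\infty+1$ generates a symmetric Markov semigroup, this implies $|e^{-H_L}u|_\infty\le C|u|_2$ (see \cite[Section 2.4]{Da}). Therefore
\begin{equation}\label{Yinf}
|u|_\infty\ \le\ C\,|e^{H_L}u|_2\ \le\ C\|u\|_W\qquad\hbox{for all $u\in Y$.}
\end{equation}
In particular, $X_L=Y\oplus Z$. Now, we write
\[
2\J_\omega(u)={\cal Q}_\omega(u)+\big(\ell(u)^2-\|u\|_W^2\big)-2\int_{\T_L}F(x,u)dx .
\]
By \eqref{growth} and Lemma \ref{sobolev}, if $\ell(u)\le1$ the last term is at most $\frac\delta4\|u\|_W^2+C\ell(u)^p$ in absolute value.
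Thus, for $u\in Z$ with $\ell(u)$ small,
\[
2\J_\omega(u)\ \ge\ \tfrac34\delta\,\ell(u)^2-C\ell(u)^p\ \ge\ \tfrac\delta2\,\ell(u)^2 .
\]
For $u\in Y$ with $\|u\|_W$ small, $(H_0)$ and \eqref{Yinf} give $\ell(u)^2-\|u\|_W^2\le C\|u\|_W^3$, so
$2\J_\omega(u)\le-\frac\delta2\|u\|_W^2$. The claim follows with $\varrho$ small and $\alpha=\delta\varrho^2/4$.
\end{proof}

The width and the energy of a bump of height $m$ for the equation $-\Delta v=|v|^{p-2}v$ are of order
\[
r_m=m^{-\frac{p-2}2},\qquad b_m=m^pr_m^N=m^2r_m^{N-2}.
\]
Since $2<p<2^*$, we have $r_m\to0$, $b_m\ge1$ and $b_m\to+\infty$. Let $m_0$ be such that $\theta=1$ on $B_{r_m}(x_0)$ for $m\ge m_0$.

\begin{proposition}\label{geo2}
There exists $C_0>0$ such that, for all $m\ge m_0$ and $L\in\N$, $\J_\omega$ satisfies $(J_3)$ on $X_L$ with $\beta=C_0b_m$.
\end{proposition}

\begin{proof}
Fix $\zeta\in C_c^\infty(B_1(0))$, $\zeta\ge0$, $\zeta\not\equiv0$, with $|\Delta\zeta|\le C\zeta^{1/(p-1)}$. Since $p>2$, a large power of a cut--off
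function has this property. Put
\[
e(x)=m\,\zeta\Big(\frac{x-x_0}{r_m}\Big),\qquad\Theta(t,u)=h\big(\Phi(u)+te\big),
\]
where $e$ is supported in a single copy of $B$ in $\T_L$. The map $\Theta$ is continuous, and $\Theta(t,u)=u$ outside $\supp e$.
Write
\[
v_t=\Phi(u)+te,\qquad z_t(y)=\frac1m\,v_t(x_0+r_my)=z_0(y)+t\zeta(y).
\]
In $B$ we have $A(x,h(v_t))|\nabla h(v_t)|^2=|\nabla v_t|^2$. Hence, integrating by parts and using \eqref{AP},
\begin{align*}
\frac d{dt}\J_\omega(\Theta(t,u))&=\int_B\Big(-v_t\Delta e-\big[\hat g_\omega(x,v_t)-\Psi_{m,\omega}'(v_t)\big]e\Big)dx\\
&\le\ b_m\int_{B_1(0)}\big(|z_t|\,|\Delta\zeta|-c_0|z_t|^{p-1}\zeta+C\zeta\big)dy .
\end{align*}
By Young's inequality, $|z_t||\Delta\zeta|\le\frac{c_0}2|z_t|^{p-1}\zeta+C$. Setting $\sigma(u)=\int z_0\zeta\,dy$, Jensen's inequality then gives
\[
\frac d{dt}\J_\omega(\Theta(t,u))\ \le\ b_m\Big(C_2-c_1\big|\sigma(u)+t|\zeta|_2^2\big|^{p-1}\Big).
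\]
Therefore, for all $u\in X_L$ and $t\ge0$,
\[
\J_\omega(\Theta(t,u))-\J_\omega(u)\ \le\ \frac{b_m}{|\zeta|_2^2}\int_\R\big(C_2-c_1|\tau|^{p-1}\big)_+d\tau\ =:\ C_0b_m .
\]
Since $\sigma$ and $\J_\omega$ are bounded on compact sets, the same differential inequality shows that $\J_\omega(\Theta(t,u))\to-\infty$
uniformly on such sets.
\end{proof}

Next, we show that solutions with energy of order $b_m$ are not affected by the penalization.

\begin{proposition}\label{remove}
Fix $\omega\in I$ and $K>0$. If $m$ is large enough, every weak solution $u$ of the penalized problem such that
\begin{equation}\label{small}
\int_{\R^N}A(x,u)|\nabla u|^2dx+\M_\omega(u)\ \le\ Kb_m
\end{equation}
satisfies $\Phi(u)\ge-m$ on $\supp\theta$. Hence, it solves \eqref{euler}.
\end{proposition}

\begin{proof}
In this proof constants may depend on $K$. By periodicity, it is enough to work in $B$. Let $v=\Phi(u)$. Testing with $h'(v)\varphi$,
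for $\varphi\in C_c^\infty(B)$, we obtain
\begin{equation}\label{semi}
-\Delta v=\hat g_\omega(x,v)-\theta(x)\Psi'_{m,\omega}(v)\qquad\hbox{in $B$;}
\end{equation}
in particular, $v$ is continuous in $B$. By \eqref{small}, $\int_B(|\nabla v|^2+\theta v\Psi_{m,\omega}'(v))dx\le Kb_m$.
Take $\eta\in C_c^\infty(B)$, $0\le\eta\le1$, such that $|\nabla\eta|\le C\eta^{2/p}$ and $\eta=1$ on an open neighborhood $U$ of $B\cap\supp\theta$.
By \eqref{ghat}, $\hat g_\omega(x,\tau)\tau\ge c_2|\tau|^p-C$. So, testing \eqref{semi} with $\eta^2v$,
\[
c_2\int_B\eta^2|v|^pdx\ \le\ Cb_m+C\int_Bv^2|\nabla\eta|^2dx\ \le\ Cb_m+\frac{c_2}2\int_B\eta^2|v|^pdx .
\]
Thus
\begin{equation}\label{local}
\int_U\big(|\nabla v|^2+|v|^p\big)dx\ \le\ Cb_m .
\end{equation}

Suppose that, along a sequence $m\to+\infty$, there are such solutions $v_m$ and points $x_m\in B\cap\supp\theta$ with $v_m(x_m)<-m$.
We may assume $x_m\to\bar x\in B$. The functions
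\[
z_m(y)=\frac1m\,v_m(x_m+r_my)
\]
are defined on the sets $(U-x_m)/r_m$, which exhaust $\R^N$. On these sets, \eqref{local}, \eqref{semi} and \eqref{ghat} give
\[
\int\big(|\nabla z_m|^2+|z_m|^p\big)dy\le C,\qquad|\Delta z_m|\le C(1+|z_m|^{p-1}).
\]
Since $p<2^*$, the usual bootstrap shows that $(z_m)_m$ is bounded in $W^{2,\nu}_{loc}$ for every finite $\nu$.
A subsequence converges in $C^1_{loc}(\R^N)$ to a function $z$ such that $z(0)\le-1$, $z\in L^p(\R^N)$, $\nabla z\in L^2(\R^N)$ and
\[
-\Delta z=E'(z)\quad\hbox{in $\R^N$,}\qquad
E(\tau)=\frac{\hat\chi(\bar x)}p|\tau|^p-\theta(\bar x)\Psi(e^{\omega_0-\omega}\tau).
\]
Here $|E(\tau)|+|\tau E'(\tau)|\le C|\tau|^p$ and, by \eqref{Psi}, $\tau E'(\tau)\le pE(\tau)$.

Let $\eta_R$ be a standard cut--off function between $B_R(0)$ and $B_{2R}(0)$. Multiply the equation by $\eta_Rz$ and by $\eta_R\,y\cdot\nabla z$.
The error terms are bounded by
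\[
CR^{-1+N(\frac12-\frac1p)}|z|_p|\nabla z|_2\qquad\hbox{and}\qquad C\int_{|y|\ge R}\big(|\nabla z|^2+|z|^p\big)dy,
\]
respectively, and both tend to $0$ as $R\to+\infty$. We obtain
\[
\int|\nabla z|^2dy=\int zE'(z)dy\ \le\ p\int E(z)dy=\frac{p(N-2)}{2N}\int|\nabla z|^2dy .
\]
As $p(N-2)<2N$, the function $z$ is constant. Then $z\equiv0$ because $z\in L^p(\R^N)$, which contradicts $z(0)\le-1$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
The set $\R\setminus\spec(H)$ is a countable union of intervals $I$ as in Section \ref{secvar}, so we may work in one of them.
By Remark \ref{J1} and Propositions \ref{geo1} and \ref{geo2}, Theorem \ref{abstract} applies on $X_L$ for all $m\ge m_0$ and $L\in\N$, with the same
$\alpha$ and with $\beta=C_0b_m$. Let $\kappa_{m,L}$ be the function it provides. Using Fatou's lemma twice,
\[
\int_I\ \liminf_{m\to+\infty}\Big(\frac1{b_m}\liminf_{L\to+\infty}\kappa_{m,L}(\omega)\Big)d\omega\ \le\ 2C_0 .
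\]
Hence, for almost every $\omega\in I$, the integrand is finite and the conclusion of Theorem \ref{abstract} holds for all $m$ and $L$.

Fix such an $\omega$. There is $K\ge1$ with the following property: for infinitely many $m$, a sequence $L_n\to+\infty$ exists such that
$\kappa_{m,L_n}(\omega)\le Kb_m$. For any such $m$, Theorem \ref{abstract} gives $u_n\in X_{L_n}$ with
\[
|d\J_\omega(u_n)|_{u_n}\le\frac1n,\qquad\frac\alpha2\le|\J_\omega(u_n)|\le2C_0b_m,\qquad\M_\omega(u_n)\le2Kb_m+3 .
\]
By Proposition \ref{wcps}, the penalized problem has a nontrivial weak solution which satisfies \eqref{small} with the constant
$C_1(2C_0+2K+3)$ in place of $K$. This constant does not depend on $m$. Taking $m$ large, Proposition \ref{remove} shows that this
function solves \eqref{euler}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{sharp}]
Let $P(t)=\frac18t^2(1-t^2)^2(4-t^2)$, and define $V$ and $g$, $1$--periodic in $x$, by
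\[
\begin{array}{lll}
V(x)=1,&\quad g(x,t)=t-P'(t)&\quad\hbox{if $0\le x<\frac12$,}\\[2pt]
V(x)=-16\pi^2,&\quad g(x,t)=0&\quad\hbox{if $\frac12\le x<1$.}
\end{array}
\]
The polynomial $t-P'(t)$ is $O(t^3)$ at $0$ and has leading term $t^7$. Thus the hypotheses hold with $q=8$, $\mu=4$ and $B=\,]0,\frac12[$.

Take $\omega=0$. On $[\frac12,1]$ the equation is $u''+16\pi^2u=0$, and all its solutions satisfy $(u,u')(1)=(u,u')(\frac12)$.
So the monodromy matrix of $H$ at $0$ is that of $u''=u$ on $[0,\frac12]$. Its trace is $2\cosh\frac12>2$, whence $0\notin\spec(H)$.
Using $\sin(2\pi x)$ on $[\frac12,1]$ as a test function, we get $\inf\spec(H)\le-12\pi^2$.

Let $u\in H^1(\R)$ be a solution. Then $u\in H^2(\R)$, so $u$ and $u'$ vanish at infinity. The function defined by
\[
\tilde u\big(\tfrac n2+x\big)=u(n+x),\qquad n\in\Z,\quad 0\le x\le\tfrac12,
\]
is $C^1$, solves $\tilde u''=P'(\tilde u)$ on $\R$, and vanishes at $\pm\infty$ together with its derivative. Hence $(\tilde u')^2=2P(\tilde u)$.
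Now, $P>0$ for $0<|t|<1$, and $0$, $\pm1$ are double zeros of $P$. Therefore a nontrivial solution which tends to $0$ at $-\infty$
is monotone and tends to $1$ or $-1$ at $+\infty$. It follows that $\tilde u\equiv0$, and so $u\equiv0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{mod0}]
The functions in \eqref{model} satisfy $(H_0)$--$(H_2)$ and $(G_0)$. They satisfy $(G_2)$ on a smaller ball, with $\chi_B=\chi$.
Finally, $qG(x,t)-g(x,t)t=-\lambda(\frac qr-1)|t|^r\le0$, so $(G_1)$ holds with $\mu=q$, and Theorem \ref{main} applies.
\end{proof}

\begin{thebibliography}{99}

\bibitem{AL} S. Alama and Y.Y. Li, Existence of solutions for semilinear elliptic equations with indefinite linear part,
{\em J. Differential Equations} {\bf 96} (1992), 89-115.

\bibitem{BB} F. Bernini and B. Bieganowski, Generalized linking--type theorem with applications to strongly indefinite problems
with sign--changing nonlinearities, {\em Calc. Var. Partial Differential Equations} {\bf 61}:182 (2022).

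\bibitem{BMP} L. Boccardo, F. Murat and J.P. Puel, Existence of bounded solutions for non linear elliptic unilateral problems,
{\em Ann. Mat. Pura Appl.} {\bf 152} (1988), 183-196.

\bibitem{BN} H. Brezis and L. Nirenberg, Remarks on finding critical points, {\em Comm. Pure Appl. Math.} {\bf 44} (1991), 939-963.

\bibitem{CPS} A.M. Candela, G. Palmieri and A. Salvatore, Multiple solutions for some symmetric supercritical problems,
{\em Commun. Contemp. Math.} {\bf 22} (2020), 1950075.

\bibitem{CW} S. Chen and C. Wang, An infinite--dimensional linking theorem without upper semi--continuous assumption and its applications,
{\em J. Math. Anal. Appl.} {\bf 420} (2014), 1552-1567.

\bibitem{Da} E.B. Davies, {\em Heat Kernels and Spectral Theory}, Cambridge University Press, Cambridge, 1989.

\bibitem{DU} T. Dohnal and H. Uecker, Coupled mode equations and gap solitons for the 2D Gross--Pitaevskii equation with a
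non--separable periodic potential, {\em Phys. D} {\bf 238} (2009), 860-879.

\bibitem{Je} L. Jeanjean, On the existence of bounded Palais--Smale sequences and application to a Landesman--Lazer--type problem set on $\R^N$,
{\em Proc. Roy. Soc. Edinburgh Sect. A} {\bf 129} (1999), 787-809.

\bibitem{KW} J.L. Kazdan and F.W. Warner, Remarks on some quasilinear elliptic equations, {\em Comm. Pure Appl. Math.} {\bf 28} (1975), 567-597.

\bibitem{KS} W. Kryszewski and A. Szulkin, Generalized linking theorem with an application to a semilinear Schr\"odinger equation,
{\em Adv. Differential Equations} {\bf 3} (1998), 441-472.

\bibitem{LW} S. Li and M. Willem, Applications of local linking to critical point theory, {\em J. Math. Anal. Appl.} {\bf 189} (1995), 6-32.

\bibitem{LWW} J.Q. Liu, Y.Q. Wang and Z.Q. Wang, Soliton solutions for quasilinear Schr\"odinger equations, II,
{\em J. Differential Equations} {\bf 187} (2003), 473-493.

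\bibitem{LZ} S. Liu and J. Zhou, Standing waves for quasilinear Schr\"odinger equations with indefinite potentials,
{\em J. Differential Equations} {\bf 265} (2018), 3970-3987.

\bibitem{Pa} A. Pankov, Periodic nonlinear Schr\"odinger equation with application to photonic crystals, {\em Milan J. Math.} {\bf 73} (2005), 259-287.

\bibitem{RTT} M. Ramos, S. Terracini and C. Troestler, Superlinear indefinite elliptic problems and Poho\v zaev type identities,
{\em J. Funct. Anal.} {\bf 159} (1998), 596-628.

\bibitem{St} M. Struwe, The existence of surfaces of constant mean curvature with free boundaries, {\em Acta Math.} {\bf 160} (1988), 19-64.

\bibitem{SW} A. Szulkin and T. Weth, Ground state solutions for some indefinite variational problems, {\em J. Funct. Anal.} {\bf 257} (2009), 3802-3822.

\bibitem{TW} C. Troestler and M. Willem, Nontrivial solution of a semilinear Schr\"odinger equation,
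{\em Comm. Partial Differential Equations} {\bf 21} (1996), 1431-1449.

\end{thebibliography}
\end{document}
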